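\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\title{On products of large difference sets and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov proved that if $A,B\subseteq\Z/q\Z$ have density at least $\beta$, then $(A-A)(B-B)$ contains an ideal of index at most $\exp(O(\beta^{-4}))$. We obtain this theorem, with the better bound $\beta^{-2/\beta}$, from two applications of the pigeonhole principle. We also give an elementary proof of his supplementary bound $\beta^{-O(\omega(q))}$, with an ideal that depends only on $q$ and the densities.
}

\section{Introduction}

Let $A,B$ be nonempty subsets of $\Z_q=\Z/q\Z$, and consider the set
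\[
(A-A)(B-B)=\{(a-a')(b-b') : a,a'\in A,\ b,b'\in B\}\,.
\]
For prime $q$, Kloosterman sums show that such a set is the whole field once $A$ and $B$ are large, see Hart, Iosevich and Solymosi \cite{HIS}. For composite $q$ this fails, since $A$ may be a proper ideal. We therefore write $d(A,B)$ for the least positive divisor $d$ of $q$ such that
\[
d\cdot\Z_q\subseteq (A-A)(B-B)\,.
\]
The divisor $d=q$ always qualifies. Fish \cite[Corollary 1.2]{Fish} bounded $d(A,B)$ in terms of the densities of $A$ and $B$ alone, by an argument that gives a triple exponential. The main theorem of Shkredov \cite[Theorem 2]{Sh} brings this down to a single exponential.

\begin{theorem}[Shkredov]\label{t:Sh}
If $A,B\subseteq\Z_q$ have densities $\alpha\ge\beta>0$, then
\[
d(A,B)\ll\exp(O(\beta^{-4}))\,.
\]
\end{theorem}

In \cite[Theorem 6]{Sh} this is supplemented by the estimate
\begin{equation}\label{f:omega}
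d(A,B)\ll\beta^{-O(\omega(q))}\,,
\end{equation}
where $\omega(q)$ is the number of distinct primes dividing $q$. The proof there uses an iterative regularization, Fourier analysis and the Weil bound for Kloosterman sums. In Section \ref{sec:main} we prove the following in a few lines, using none of these.

\begin{theorem}\label{t:main}
For every $q$ and all $A,B\subseteq\Z_q$ of densities $\alpha,\beta>0$,
\[
d(A,B)\le(\alpha\beta)^{-1/\beta}\,.
\]
\end{theorem}

For $\alpha\ge\beta$ the right side is at most $\exp(2\beta^{-1}\ln\beta^{-1})$. So Theorem \ref{t:Sh} follows, with $1+o(1)$ in place of the exponent $4$. (It is remarked in \cite{Sh} that the Fourier method can reach $2+o(1)$.)

The ingredients of this proof are not new, and three earlier arguments are close to it. Fish \cite{Fish} uses the same two kinds of pigeonholing, one of them in a Cartesian power, an idea he credits to Shkredov. His power has factorial dimension, and its return time depends on the element being represented, so that a second factorial is needed. Goswami \cite{Gos} makes the choices in the order used below, first fixing an integer $D$ all of whose quotients $D/j$, with $j$ small, lie in the first factor. He finds $D$ by ultrafilters and gives no bound. Finally, at the end of \cite[Section 5]{Sh}, Shkredov pigeonholes along the vector of inverses $(1^{-1},\dots,k^{-1})$ modulo $q$. This gives the bound $\alpha^{-1/\beta-1}$, but only when all prime factors of $q$ exceed $2/\beta+3$. Our observation is that clearing the denominators of this vector removes the restriction on $q$ and costs only a factor $k!$.

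Fish's theorem has recently been extended from products $A\times B$ to arbitrary dense planar sets by Goswami and Liu \cite{GL}, and Skinner \cite{Sk} has shortened their proof. Both arguments pass through compactness and do not yield Theorem \ref{t:Sh}.

Estimate \eqref{f:omega} is of a different nature, since for prime $q$ it gives $d(A,B)=1$ at densities as low as $q^{-c}$. We prove it separately in Section \ref{sec:omega}, in a stronger form. Let $L(M)$ be the least common multiple of the positive integers not exceeding $M$.

\begin{theorem}\label{t:lcm}
There is an absolute constant $C>0$ such that, for every $q$ and all $A,B\subseteq\Z_q$ of densities $\alpha,\beta>0$,
\[
L(M)\cdot\Z_q\subseteq(A-A)(B-B)\,,\qquad\text{where } M=(\alpha\beta)^{-C}\,.
\]
In particular, $d(A,B)\le\gcd(q,L(M))\le(\alpha\beta)^{-C\omega(q)}$.
\end{theorem}

The last inequality holds because every prime power dividing $L(M)$ is at most $M$. Thus the single divisor $d(A,B)$ satisfies both bounds of \cite[Theorem 6]{Sh}. The proof of Theorem \ref{t:lcm} keeps the Fourier count of \cite{HIS,Sh}. It replaces the Weil bound by a fourth moment, and the regularization by the choice of one index in a pair of monotone sequences. The only estimate it quotes is the divisor bound $\tau(n)\ll_\varepsilon n^\varepsilon$ for every $\varepsilon>0$.

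Our notation is as follows. The density of a set $S$ in a finite set $X$ is $|S\cap X|/|X|$, and $X$ is the ambient group unless it is specified. We write $\Z_q^*$ for the group of units, $\varphi(q)$ for its order, $\tau(q)$ for the number of divisors of $q$, and $e_q(x)=e^{2\pi ix/q}$. The binary logarithm is denoted by $\log$.

\section{A pigeonhole proof of Shkredov's theorem}\label{sec:main}

We need only the finite form of Poincar\'e recurrence.

\begin{lemma}\label{l:P}
Let $S$ be a subset of density $\sigma>0$ of a finite abelian group $G$, and let $g\in G$. Then $jg\in S-S$ for some integer $1\le j\le1/\sigma$.
\end{lemma}

\begin{proof}
The sizes of the sets $S+ig$, $0\le i\le\lfloor1/\sigma\rfloor$, add up to more than $|G|$, so two of these sets meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $k=\lfloor1/\beta\rfloor$. Apply Lemma \ref{l:P} to the Cartesian power $A^k\subseteq\Z_q^k$ and the vector $(k!/1,\,k!/2,\dots,k!/k)$. We get a positive integer $m\le\alpha^{-k}$ such that, for $D=m\cdot k!$, the integers
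\[
D/1,\ D/2,\ \dots,\ D/k
\]
all lie in $A-A$ modulo $q$. Now let $x\in\Z_q$. By Lemma \ref{l:P} again, $jx\in B-B$ for some $1\le j\le k$, and so
\[
Dx=(D/j)\cdot(jx)\in(A-A)(B-B)\,.
\]
Since $D\cdot\Z_q=\gcd(D,q)\cdot\Z_q$, we have $d(A,B)\le D\le(k/\alpha)^k\le(\alpha\beta)^{-1/\beta}$.
\end{proof}

\section{On the dependence on the number of prime divisors}\label{sec:omega}

To represent a number $\lambda$, we shall factor it as $\lambda=xy$ so that $A$ is well spread in some coset of $x\cdot\Z_q$ and $B$ is well spread in some coset of $y\cdot\Z_q$. We then find a unit $u$ with $xu\in A-A$ and $yu^{-1}\in B-B$.

For $\xi=(a,b)\in\Z_q^2$, let $\ord\xi$ be its additive order and put
\[
K(\xi)=\frac1{\varphi(q)}\sum_{u\in\Z_q^*}e_q(au+bu^{-1})\,.
\]
The next lemma is classical. We include a proof by Kloosterman's fourth moment method \cite{Kl}, arranged to treat all moduli at once.

\begin{lemma}\label{l:K}
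One has $|K(\xi)|\le C_0(\ord\xi)^{-1/5}$ with an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Let $n=\ord\xi$. Both $a$ and $b$ are multiples of $q/n$, and the reduction $\Z_q^*\to\Z_n^*$ is a surjective homomorphism, so we may assume that $n=q$. Then the $\varphi(q)$ points $(at,bt^{-1})$, $t\in\Z_q^*$, are distinct, and $K$ has the same value at each of them. Hence, by orthogonality,
\[
\varphi(q)|K(\xi)|^4\le\sum_{\eta\in\Z_q^2}|K(\eta)|^4=\frac{q^2T}{\varphi(q)^4}\,,
\]
where $T$ counts the quadruples of units with
\[
u_1+u_2=u_3+u_4\,,\qquad u_1^{-1}+u_2^{-1}=u_3^{-1}+u_4^{-1}\,.
\]
Clearing denominators and eliminating $u_4$ gives $xyz=0$, where $x=u_1+u_2$, $y=u_1-u_3$, $z=u_2-u_3$. For such a triple there is a factorization $q=q_1q_2q_3$ with $q_1\mid x$, $q_2\mid y$, $q_3\mid z$, so there are at most $\tau(q)^2q^2$ triples. Each comes from at most two quadruples, because $2u_1=x+y-z$. Using $\varphi(q)\ge q2^{-\omega(q)}\ge q/\tau(q)$ and the divisor bound, we get $|K(\xi)|^4\le2\tau(q)^7/q\ll q^{-4/5}$.
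\end{proof}

From now on $L_s=L(2^s)$ for integers $s\ge0$.

\begin{lemma}\label{l:spread}
There is an absolute constant $\rho>1$ with the following property. Let $E\subseteq\Z_q^2$ have density $\delta>0$, and suppose that for every $s\ge1$ its density in each coset of $L_s\cdot\Z_q^2$ is at most $\rho^{2s}\delta$. Then $(u,u^{-1})\in E-E$ for some $u\in\Z_q^*$.
\end{lemma}

\begin{proof}
Write $\widehat f(\xi)=q^{-2}\sum_z f(z)e_q(-\xi\cdot z)$, and identify $E$ with its indicator function. Let $f_s(z)$ be the density of $E$ in $z+L_s\cdot\Z_q^2$. This function has mean $\delta$, so its mean square is at most $\rho^{2s}\delta^2$. If $\ord\xi\le2^s$, then $L_s\xi=0$ and hence $\widehat{f_s}(\xi)=\widehat E(\xi)$. Parseval's identity for $f_s$ now gives
\[
\sum_{1<\ord\xi\le2^s}|\widehat E(\xi)|^2\le(\rho^{2s}-1)\delta^2\,.
\]
Split the nonzero $\xi$ into the ranges $2^{s-1}<\ord\xi\le2^s$ and use Lemma \ref{l:K}:
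\begin{align*}
\frac1{\varphi(q)}\sum_{u\in\Z_q^*}\frac{|E\cap(E+(u,u^{-1}))|}{q^2}
&=\sum_\xi|\widehat E(\xi)|^2K(\xi)\\
&\ge\delta^2\Big(1-C_0\sum_{s\ge1}(\rho^{2s}-1)2^{-(s-1)/5}\Big)\,.
\end{align*}
The last sum is a difference of two geometric series and tends to $0$ as $\rho\to1$. So the right side is positive for a suitable absolute $\rho>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lcm}]
Put $C=1/\log\rho$ and $N=\lfloor C\log(1/(\alpha\beta))\rfloor$. Then $L_N\mid L(M)$, so it suffices to represent an arbitrary positive multiple $\lambda$ of $L_N$. Comparing prime powers shows that
\begin{equation}\label{f:L}
L_iL_s\mid L_{i+s}\qquad(i,s\ge0)\,.
\end{equation}
For $0\le i\le N$, let $\alpha_i$ be the largest density of $A$ in a coset of $L_i\cdot\Z_q$, and let $\beta_i$ be the largest density of $B$ in a coset of $(\lambda/L_i)\cdot\Z_q$. Put $\alpha_i=1$ for $i>N$ and $\beta_i=1$ for $i<0$. Passing to a smaller subgroup cannot lower the largest density, so
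\[
\alpha\le\alpha_0\le\alpha_1\le\dots\le1\,,\qquad
\beta\le\beta_N\le\beta_{N-1}\le\dots\le1\,.
\]
We claim that some $i\in\{0,\dots,N\}$ satisfies
\begin{equation}\label{f:good}
\alpha_{i+s}\le\rho^s\alpha_i\quad\text{and}\quad\beta_{i-s}\le\rho^s\beta_i\qquad\text{for all }s\ge1\,.
\end{equation}
This is a discrete form of F.~Riesz's rising sun lemma. The numbers $\gamma_i=\max_{s\ge0}\rho^{-s}\alpha_{i+s}$ are nondecreasing, lie in $[\alpha,1]$, and satisfy $\gamma_i=\max\{\alpha_i,\gamma_{i+1}/\rho\}$. If the first condition in \eqref{f:good} fails at $i$, then $\gamma_i>\alpha_i$ and so $\gamma_{i+1}=\rho\gamma_i$. This can happen for at most $C\log(1/\alpha)$ indices. In the same way, the second condition fails for at most $C\log(1/\beta)$ indices. The total is less than $N+1$, which proves the claim.

Fix such an $i$ and put $x=L_i$, $y=\lambda/L_i$. Choose cosets $a+x\cdot\Z_q$ and $b+y\cdot\Z_q$ in which $\alpha_i$ and $\beta_i$ are attained, and let
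\[
A'=\{t\in\Z_q: a+xt\in A\}\,,\qquad B'=\{t\in\Z_q: b+yt\in B\}\,.
\]
For any $h$, the map $t\mapsto a+xt$ sends each coset of $h\cdot\Z_q$ onto a coset of $xh\cdot\Z_q$, with fibres of equal size. Hence $A'$ has density $\alpha_i$, and by \eqref{f:L} its density in each coset of $L_s\cdot\Z_q$ is at most $\alpha_{i+s}$. Likewise $B'$ has density $\beta_i$, and its density in each coset of $L_s\cdot\Z_q$ is at most $\beta_{i-s}$. Indeed, for $s\le i$ we have $yL_s\mid\lambda/L_{i-s}$ by \eqref{f:L}, and for $s>i$ the bound is trivial.

By \eqref{f:good}, Lemma \ref{l:spread} applies to $E=A'\times B'$. It gives a unit $u$ with $u\in A'-A'$ and $u^{-1}\in B'-B'$. Therefore, in $\Z_q$,
\[
\lambda=(xu)(yu^{-1})\in(A-A)(B-B)\,.\qedhere
\]
\end{proof}

\begin{remark}
The factor $x$ must be allowed to depend on $\lambda$. Let $q=2^n$, and let $B$ consist of the residues whose binary digit of weight $2^r$ is zero. Then $B-B$ misses $2^r\cdot\Z_q^*$. So if $v+r<n$, the number $\lambda=2^{v+r}$ has no representation with first factor in $2^v\cdot\Z_q^*$, even when $A=\Z_q$. This is why we do not regularize $A$ once and for all, as is done in \cite[Section 2]{Sh}.
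\end{remark}

\section{Concluding remarks}

Lemma \ref{l:P} also holds for subsets of $\Z^k$ of upper Banach density $\sigma$. Hence the proof in Section \ref{sec:main} applies to sets $A,B\subseteq\Z$ of upper Banach densities $\alpha,\beta>0$, and gives $D\cdot\Z\subseteq(A-A)(B-B)$ for some $1\le D\le(\alpha\beta)^{-1/\beta}$. Over the integers, for $\alpha=\beta$, this is sharp up to the logarithm in the exponent.

\medskip
\noindent{\bf Example.}
Let $\theta$ be irrational, $n\ge2$ and $\beta=1/(n+1)$. Let $A$ be the set of integers $a$ for which $a\theta$ has fractional part less than $\beta$. Then $A$ has density $\beta$, and $\|z\theta\|<\beta$ for all $z\in A-A$, where $\|\cdot\|$ is the distance to the nearest integer. Suppose that $D\ge1$, that $D\cdot\Z\subseteq(A-A)(A-A)$, and that some positive integer $h\le n$ does not divide $D$. By Vinogradov's theorem \cite{Vin}, the numbers $p\theta$, with $p$ prime, are equidistributed modulo one. So there is a prime $p$ with $\|p\theta-1/h\|<1/(Dn(n+1))$. In any factorization of $Dp$ into two integers, one factor is $tp$ with $t\mid D$. Since $h\nmid t$,
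\[
\|tp\theta\|>\frac1h-\frac1{n(n+1)}\ge\beta\,,
\]
and $tp\notin A-A$, a contradiction. Thus $L(n)\mid D$, and the prime number theorem gives $D\ge\exp((1+o(1))/\beta)$.

\medskip
In $\Z_q$, the sets $A=\Z_q$ and $B=h\cdot\Z_q$, where $h\mid q$ and $h\le1/\beta$, show that a divisor serving all pairs of density at least $\beta$ must be a multiple of $\gcd(q,L(1/\beta))$. In this sense Theorem \ref{t:lcm} is optimal apart from the value of $C$. For an individual pair we do not know the answer to the following question.

\medskip
\noindent{\bf Problem.}
{\it Is $d(A,B)\le(\alpha\beta)^{-O(1)}$ uniformly in $q$?}

\end{document}
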